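\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frk{{\mathfrak k}}
\newcommand\frz{{\mathfrak z}}
\newcommand\hol{{\mathfrak{hol}}}
\newcommand\su{{\mathfrak{su}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{abstract}
Andrada and Villacampa proved that an abelian balanced Hermitian structure on a unimodular Lie algebra of dimension $2n$, with center of dimension $2k$, has Bismut holonomy in $SU(n-k)$. We give a short proof which computes neither the curvature nor the Lee form: the Bismut derivative along $X$ is the exact $2$-form $dX^\flat$, and the Leibniz rule shows that its trace is zero. We also determine the holonomy algebra for every abelian complex structure, and deduce that the bound is sharp.
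\end{abstract}

\title{Bismut holonomy of abelian balanced Hermitian structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

On a Hermitian manifold $(M^{2n},J,g)$, exactly one connection $\nabla$ makes $g$ and $J$ parallel and has totally skew-symmetric torsion \cite{Bis,Ga}. It is called the \emph{Bismut connection}. Its holonomy group always lies in $U(n)$, and it is natural to ask which conditions force it into $SU(n)$ or into a smaller group.

For invariant structures on nilmanifolds, Fino, Parton and Salamon \cite{FPS} showed that the reduction to $SU(n)$ takes place precisely when the metric is \emph{balanced}, that is, when the fundamental form $F$ satisfies $dF^{n-1}=0$. For balanced nilmanifolds of dimension six, Ugarte and Villacampa \cite{UV} found that a further reduction occurs exactly when $J$ is \emph{abelian}, meaning that $[JX,JY]=[X,Y]$ on the Lie algebra. Andrada and Villacampa then treated all unimodular Lie algebras. They proved in \cite[Theorem 3.12]{AV} that if $J$ is abelian, $F$ is balanced and the center has dimension $2k$, then $\hol(\nabla)\subseteq\su(n-k)$. Their argument follows the curvature endomorphisms and all their covariant derivatives through an explicit basis of $\su(n)$, and ends with the Ambrose--Singer theorem.

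The purpose of this note is to prove their theorem directly. The whole argument is contained in the two identities
\[
g(\nabla_XY,Z)=dX^\flat(Y,Z),\qquad dX^\flat\wedge F^{n-1}=d(X^\flat\wedge F^{n-1})=0,
\]
where $X^\flat=g(X,\cdot)$. The first one shows that central vectors are parallel. The second one then shows that the complex volume form is parallel.

Each identity has appeared before. The first is due to Dotti and Fino \cite[Section 2]{DF}, who also used it to find parallel $1$-forms on $2$-step nilpotent groups with an HKT structure. Its component form is \cite[Lemma 3.2]{AV}. The second is a standard integration by parts, and expresses the known orthogonality of a balanced $F$ to the exact $2$-forms; see \cite{AGS,FG} and \cite[Corollary 2.3]{AV}. Our simplification consists in applying the second identity to the connection itself, by means of the first.

The closest earlier result is \cite[Lemma 2.4]{BDV}. There Barberis, Dotti and Verbitsky state the first identity together with a formula for the Lee form in terms of $\tr(J\nabla_{JX})$, which rests on the general expression of the Lee form as a trace of the torsion. The theorem is not stated there, but it can be deduced from that formula. The reduction to $\su(n)$ also follows from Vezzoni's computation of the canonical Ricci forms \cite[Proposition 4.2]{V}. The proof below replaces these computations by one application of the Leibniz rule. It uses no Levi-Civita connection, codifferential, Lee form or curvature. Beyond the calculus of differential forms, it needs only the characterization of $\nabla$ given above and the fact that parallel transport preserves parallel tensors.

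Section 2 fixes the notation and proves the second identity. Section 3 proves the first one and the main result, Theorem~\ref{main}. Section 4, which is not needed for that proof, computes the holonomy algebra exactly and gives examples where it equals $\su(n-k)$.

\section{Exact $2$-forms on unimodular Hermitian Lie algebras}

Throughout, $\frg$ is a real Lie algebra of dimension $2n$ with center $\frz$, and $G$ is a connected Lie group with Lie algebra $\frg$. Tensors on $\frg$ are identified with left-invariant tensors on $G$, so that $d\alpha(Y,Z)=-\alpha([Y,Z])$ for $\alpha\in\frg^*$. The algebra is \emph{unimodular} if $\tr\ad_Y=0$ for every $Y\in\frg$. A Hermitian structure, written $(J,F)$, consists of a complex structure $J$ and a $J$-invariant inner product $g$, with $F(X,Y)=g(X,JY)$. It is \emph{abelian balanced} if $J$ is abelian and $dF^{n-1}=0$.

We regard $\frg$ as a complex vector space by means of $J$, and recall how the complex trace is read from a $2$-form. Let $A$ be a skew-symmetric endomorphism commuting with $J$, and put $\eta=g(A\,\cdot,\cdot)$. Then
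\begin{equation}\label{trace}
n\,\eta\wedge F^{n-1}=i\,(\tr_\C A)\,F^n .
\end{equation}
Indeed, take an orthonormal basis with $Je_{2r-1}=-e_{2r}$, so that $F=\sum_r e^{2r-1}\wedge e^{2r}$. The left side equals $sF^n$, where $s=\sum_r\eta(e_{2r-1},e_{2r})$. In the complex basis $e_1,e_3,\ldots,e_{2n-1}$, the diagonal entries of $A$ are $-i\,\eta(e_{2r-1},e_{2r})$, so $\tr_\C A=-is$.

\begin{lemma}\label{leibniz}
A Hermitian structure $(J,F)$ on a unimodular Lie algebra is balanced if and only if $d\alpha\wedge F^{n-1}=0$ for all $\alpha\in\frg^*$.
\end{lemma}

\begin{proof}
Every $(2n-1)$-form on $\frg$ can be written as $\iota_YF^n$ with $Y\in\frg$. It is therefore closed, since Cartan's formula gives $d\,\iota_YF^n=\mathcal L_YF^n=-(\tr\ad_Y)F^n=0$. Hence
\[
0=d(\alpha\wedge F^{n-1})=d\alpha\wedge F^{n-1}-\alpha\wedge dF^{n-1},
\]
and the last term vanishes for all $\alpha$ exactly when $dF^{n-1}=0$.
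\end{proof}

\section{The Bismut connection and its holonomy}

A left-invariant connection on $G$ amounts to a linear map $X\mapsto\nabla_X$ from $\frg$ to $\operatorname{End}(\frg)$. When $J$ is abelian, the Bismut connection can be written down and checked against its characterization.

\begin{lemma}[\cite{DF,BDV}]\label{connection}
If $(J,F)$ is a Hermitian structure on $\frg$ with $J$ abelian, its Bismut connection is given by
\begin{equation}\label{bismut}
g(\nabla_XY,Z)=-g(X,[Y,Z])=dX^\flat(Y,Z),\qquad X,Y,Z\in\frg.
\end{equation}
\end{lemma}

\begin{proof}
Define $\nabla$ by \eqref{bismut}. The right side is skew-symmetric in $Y,Z$, so $\nabla g=0$. It is unchanged when $Y,Z$ are replaced by $JY,JZ$, so $\nabla_X$ commutes with $J$, that is, $\nabla J=0$. The torsion
\[
g(\nabla_XY-\nabla_YX-[X,Y],Z)=-g(X,[Y,Z])-g(Y,[Z,X])-g(Z,[X,Y])
\]
is totally skew-symmetric. These three properties characterize the Bismut connection.
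\end{proof}

The center is $J$-invariant, because $[JY,Z]=-[Y,JZ]$. Thus $\frz^\perp$ is a complex subspace, of complex dimension $n-k$ if $\dim\frz=2k$. We write $SU(n-k)$ for the group $SU(\frz^\perp)$, acting as the identity on $\frz$.

\begin{theorem}\label{main}
Let $(J,F)$ be an abelian balanced Hermitian structure on a $2n$-dimensional unimodular Lie algebra $\frg$ whose center has dimension $2k$. Then the holonomy group of the Bismut connection is contained in $SU(n-k)$. In particular, $\hol(\nabla)\subseteq\su(n-k)$.
\end{theorem}

\begin{proof}
By \eqref{bismut}, every $Y\in\frz$ is parallel. By \eqref{trace}, \eqref{bismut} and Lemma~\ref{leibniz},
\[
i\,(\tr_\C\nabla_X)\,F^n=n\,dX^\flat\wedge F^{n-1}=0\qquad\text{for all }X\in\frg.
\]
So a non-zero left-invariant $(n,0)$-form $\Psi$ satisfies $\nabla_X\Psi=-(\tr_\C\nabla_X)\Psi=0$.

A holonomy transformation therefore preserves $g$, $J$ and $\Psi$, and fixes $\frz$ pointwise. In other words, it is unitary, has determinant one and is the identity on $\frz$. Hence it belongs to $SU(\frz^\perp)$.
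\end{proof}

\begin{remark}
The proof bounds the full holonomy group, not only its identity component. It applies unchanged to $\Gamma\backslash G$ for any discrete subgroup $\Gamma$, since the parallel tensors it uses are left-invariant and descend to the quotient.
\end{remark}

\section{The holonomy algebra and examples}

Formula \eqref{bismut} also shows how much is lost in Theorem~\ref{main}. For this we use two published results.
\begin{itemize}
\item[(a)] The holonomy algebra of a left-invariant connection is the smallest subspace of $\operatorname{End}(\frg)$ that contains every $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and is stable under every $[\nabla_X,\cdot\,]$; see \cite[Chapter X, \S4]{KN}.
\item[(b)] A Lie algebra with an abelian complex structure is solvable; see \cite[Lemma 2.1]{ABD}.
\end{itemize}
The next proof adapts an argument given for flat metric connections in \cite[Lemma 2.2]{ABD}.

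\begin{proposition}\label{exact}
Let $(J,F)$ be a Hermitian structure on any Lie algebra $\frg$, with $J$ abelian. Then $\hol(\nabla)$ is the Lie algebra $\frk$ generated by the operators $\nabla_X$, $X\in\frg$. Equivalently, it is generated by the exact $2$-forms on $\frg$, viewed as skew-symmetric endomorphisms.
\end{proposition}

\begin{proof}
By (a), $\hol(\nabla)$ is an ideal of $\frk$, and $\pi(X)=\nabla_X+\hol(\nabla)$ defines a Lie algebra homomorphism $\pi:\frg\to\frk/\hol(\nabla)$. Its image contains a set of generators, so $\pi$ is onto, and the quotient is solvable by (b). The quotient is also a compact Lie algebra, because $\frk\subseteq\mathfrak{so}(2n)$. It is therefore abelian, and $\pi$ vanishes on $[\frg,\frg]$. By \eqref{bismut}, $\nabla_X=0$ for $X\in[\frg,\frg]^\perp$. Hence $\pi=0$ and $\frk=\hol(\nabla)$.
\end{proof}

\begin{corollary}
If $J$ is abelian, the vectors annihilated by $\hol(\nabla)$ are exactly those of $\frz$. In particular, $k$ cannot be increased in Theorem~\ref{main}.
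\end{corollary}

\begin{proof}
By Proposition~\ref{exact}, $Y$ is annihilated by $\hol(\nabla)$ if and only if $\nabla_XY=0$ for all $X$. By \eqref{bismut}, this means that $Y$ is central.
\end{proof}

\begin{example}
Let $m\geq2$, $k\geq1$ and $n=m+k$. Take a basis $\omega^1,\ldots,\omega^n$ of $(1,0)$-forms with
\[
d\omega^{j+1}=\bar\omega^1\wedge\omega^j\quad(2\leq j\leq m),
\]
the remaining $\omega^l$ being closed, and choose the metric for which this basis is unitary. These equations satisfy $d^2=0$ and define a nilpotent, hence unimodular, Lie algebra. It belongs to the family of semidirect products in \cite[Section 5.2]{AV}.

The differentials have type $(1,1)$, so $J$ is abelian. Each of them has zero wedge product with $F^{n-1}$, so $F$ is balanced by Lemma~\ref{leibniz}. The center is the common kernel of $\omega^1,\ldots,\omega^m$, and has dimension $2k$. In terms of the elementary complex matrices $E_{ab}$, the real exact $2$-forms correspond to the real span of
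\[
E_{1j}-E_{j1},\qquad i(E_{1j}+E_{j1}),\qquad 2\leq j\leq m.
\]
These matrices generate $\su(m)$, so Proposition~\ref{exact} gives $\hol(\nabla)=\su(n-k)$. The bound of Theorem~\ref{main} is thus attained whenever $k\geq1$ and $n-k\geq2$.
\end{example}

\end{document}
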